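# Realizing Mapping Schemata by Counting Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Poirier's theorem that every admissible mapping schema is realized by a post-critically finite polynomial map on a finite union of copies of $\mathbf C$. Neither Hubbard trees nor Thurston's theorem are used. The proof rests on the dimension theory of affine varieties, a few elementary estimates, and the absence of parabolic cycles for post-critically finite polynomials.*

## 1. Introduction.

A post-critically finite polynomial map on finitely many copies of $\mathbf C$ determines two finite combinatorial objects. One records how the copies map to each other. The other records the critical orbits, along with any further finite orbits one chooses to mark. Poirier [P1] found two counting conditions which decide when a given pair of such objects comes from a map. Their necessity is easy, but his proof of sufficiency is a long combinatorial construction. In this note we prove sufficiency by solving the defining equations directly. The terminology follows [M1] and [P1].

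**1.1 Definition: Mapping Schemata.** A *schema* $S=(|S|,F,w)$ is a finite set $|S|$ of vertices, with a self-map $F$ and integer weights $w(v)\ge 0$. We put $d(v)=w(v)+1$, and call $v$ *critical* if $w(v)>0$.

**1.2 Definition: Ambient Schemata.** An *ambient schema* $\mathcal M$ is a schema with a critical vertex on each cycle. We write $u\mapsto u^+$ for its self-map and $d_u$ for its degrees. An element $f=(f_u)$ of $\mathcal P^{\mathcal M}$ consists of one monic centered polynomial $f_u(\zeta)$ of degree $d_u$ for each vertex $u$. (In degree one this means $f_u(\zeta)=\zeta$.) It acts on $|\mathcal M|\times\mathbf C$ by $(u,\zeta)\mapsto(u^+,f_u(\zeta))$.

A cycle of $\mathcal M$ of length $r$ has an *inner degree* $n\geq 2$, the product of its degrees $d_u$. For $u$ on this cycle, $f^{\circ r}$ acts on $\{u\}\times \mathbf C$ as a polynomial of degree $n$, the *return polynomial*.

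**1.3 Definition: Projections and Realizations.** A *projection* from $S$ to $\mathcal M$ is a map $\phi:|S|\to|\mathcal M|$ whose *fibres* $W(u)=\phi^{-1}(u)$ satisfy
$$F(W(u))\subset W(u^+),\qquad d_u=1+\sum_{v\in W(u)}w(v).$$
A family of complex numbers indexed by vertices of $S$ is *separated* if distinct vertices in the same fibre receive distinct numbers. A *realization* is a map $f\in\mathcal P^{\mathcal M}$ together with a separated family $(z_v)_{v\in|S|}$ such that, for every $u$,
$$f_u(z_v)=z_{Fv}\quad (v\in W(u)),\qquad f_u'(\zeta)=d_u\prod_{v\in W(u)}(\zeta-z_v)^{w(v)}.\tag{R}$$

Thus the points $(\phi(v),z_v)$ form a finite invariant set containing all critical points of $f$, and the dynamics and local degrees on this set reproduce $S$. Even when $z$ is not separated, (R) implies that $f$ and its return polynomials are post-critically finite.

**1.4 Definition: Admissibility.** Let $N(n,k)$ be the number of cycles of exact period $k$ of $\zeta\mapsto\zeta^n$ in $\mathbf C$. The projection is *admissible* if the following hold.

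a) For each vertex $u$ of $\mathcal M$ and each $b\in W(u^+)$,
$$\sum_{v\in W(u),\ Fv=b}d(v)\le d_u .$$

b) Over each cycle of $\mathcal M$, of length $r$ and inner degree $n$, the schema $S$ has at most $N(n,k)$ cycles of length $kr$, for every $k\geq1$.

**Theorem A** [P1]. *A projection which has a realization is admissible.*

**Proof.** Condition a) holds because $f_u-z_b$ has $d_u$ roots, counted with multiplicity. By A.1 in the Appendix, the $k$-th iterate of a return polynomial has exactly $n^k$ distinct fixed points, as does that of $\zeta^n$. By induction on $k$, both polynomials have $N(n,k)$ cycles of period $k$. This gives b). #

**Theorem B** [P1]. *Every admissible projection from a schema $S$ to an ambient schema $\mathcal M$ has a realization.*

The proof occupies Sections 3 to 6. There is no further hypothesis: $\mathcal M$ is arbitrary, and $S$ may have vertices and cycles which no critical orbit meets. The following consequence contains Theorems C and D of [P1].

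**Theorem C.** *If $\mathcal M$ is a single cycle and every vertex of $S$ lies on the orbit of a critical vertex, then a realization exists if and only if condition a) holds.*

**Proof.** We check that b) is automatic. Each cycle of $S$ absorbs a critical orbit, so there are at most $\sum_u(d_u-1)\le n-1$ cycles. The integers $jn^i$, with $1\le j<n$ and $0\le i<k$, are distinct modulo $n^k-1$. Hence the points $\exp(2\pi\sqrt{-1}\,j/(n^k-1))$ lie on $n-1$ different cycles of period $k$, and $N(n,k)\ge n-1$. #

**1.5 Earlier Work.** Poirier builds a Hubbard forest for $S$. He starts from several special configurations, enlarges and grafts them, and treats return period two separately. He then invokes the realization theorem for forests [P2], which depends on Thurston's theorem [DH]. Floyd, Kim, Koch, Parry and Saenz [FKKPS] prove the case of Theorem C in which $\mathcal M$ is a point. They construct a finite subdivision rule with no Levy cycle and apply the theorems of Levy and Thurston. We know of no other proofs. DeMarco, Koch and McMullen [DKM] solve a related problem in which the degree is not prescribed, and Hutz and Towsley [HT] give algebraic constructions in the unicritical and cubic families.

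Several of our ingredients are borrowed.

- Marking source and target separately comes from Thurston's pullback, in the algebraic form studied by Koch [K].
- Proposition 3.6 is essentially Thom's theorem on polynomials with given critical values [T]. We prove it by the homogeneity argument that is standard for the Lyashko–Looijenga map [L].
- Lemma 3.3 is a quantitative form of Lemmas 3.1 and 3.2 of [P1]. Its use in Lemma 5.2 parallels the Levy–Berstein theorem, stated in [FKKPS].
- The reasoning of Lemma 5.1 is familiar from dynatomic polynomials.
- The use of ratios in 4.2 was suggested by lifting theorems for tropical intersections [OP].

What appears to be new is the system of equations in 4.2, and the fact that its approximate solutions cannot degenerate. Unlike the earlier proofs, ours does not exhibit a combinatorial model of the map.

Section 2 explains the idea. Section 3 concerns a single polynomial and involves no dynamics. Sections 4 and 5 treat a cyclic ambient schema, and Section 6 deduces the general case. The only results we quote are the textbook facts in Appendix A.

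## 2. Strategy.

Suppose $\mathcal M$ is a cycle. Give each vertex two positions, $z_v$ in the source and $t_v$ in the target, and ask only that $f(z_v)=t_{Fv}$ with the right multiplicities. By condition a), the $t_v$ can be chosen freely. It remains to impose $t=z$, which is one equation for each free parameter.

**2.1 Caution.** These equations always have the useless solution $f_u=\zeta^{d_u}$, $z=t=0$. The whole difficulty is to find a solution which is separated.

We therefore write the equations differently. For a periodic vertex $p$ we ask that $z_p$ be close to a true periodic point $x_p$ of $f$, where the $x_p$ are separated. Condition b) provides such points. For any other vertex $v$ we ask that the *ratio* $(t_v-t_p)/(z_v-z_p)$ be close to $1$, where $p$ is the periodic vertex whose orbit merges with that of $v$.

A dimension count solves these conditions to any accuracy, and we pass to a limit. Two periodic vertices cannot collide in the limit, since that would create a parabolic cycle. Any other collision would make the smallest of the distances $|z_v-z_p|$ much smaller than itself.

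## 3. Marked Polynomials.

*In this section we fix finite sets $A\neq\emptyset$ and $B$, a map $F:A\to B$, and integer weights $w(a)=d(a)-1\geq 0$ on $A$. The letter $C$ denotes a positive constant which may change from line to line.*

Put $d=1+\sum_a w(a)$. For $b\in B$ let $A_b=F^{-1}(b)$, let $k_b$ be its cardinality, and let $w_b$ be its total weight. We assume condition a), which here reads $k_b+w_b\le d$.

**3.1 Definition.** Let $H$ be the set of triples $(f,z,t)$, with $f$ monic and centered of degree $d$, $z\in\mathbf C^A$ and $t\in\mathbf C^B$, such that
$$f'(\zeta)=d\prod_{a\in A}(\zeta-z_a)^{w(a)},\tag{1}$$
and such that for each $b\in B$ there is a polynomial $g_b$ with
$$f(\zeta)-t_b=g_b(\zeta)\prod_{a\in A_b}(\zeta-z_a)^{d(a)}.\tag{2}$$
The $z_a$ need not be distinct, nor need the $t_b$.

Condition (2) says that the remainder in a division by a monic polynomial vanishes. So $H$ is a closed algebraic set, and $g_b$ is monic of degree $d-k_b-w_b$, with coefficients polynomial in $(f,z,t)$. Note that $f(z_a)=t_{Fa}$.

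Differentiate (2), substitute (1), and cancel $\prod_{a\in A_b}(\zeta-z_a)^{w(a)}$. This gives
$$d\prod_{c\in A\setminus A_b}(\zeta-z_c)^{w(c)}
=g_b'\prod_{a\in A_b}(\zeta-z_a)+g_b\sum_{a\in A_b}d(a)\prod_{a'\in A_b\setminus\{a\}}(\zeta-z_{a'}).\tag{3}$$
We denote the left side by $Q_b(\zeta)$. It divides $f'$ and has degree $d-1-w_b$.

**3.2 Lemma.** *On $H$ we have $\max_a|z_a|^d\le C\max_b|t_b|$. Moreover, $(f,z)$ stays bounded when $t$ does, and $f\to\zeta^d$ as $t\to0$.*

**Proof.** The formula $f(\zeta)=t_{Fa}+\int_{z_a}^{\zeta}f'$, together with (1), expresses $f$ as a polynomial function of $(z,t)$. So the second sentence follows from the first.

The set $H$ is invariant under $(f,z,t)\mapsto(\lambda^df(\zeta/\lambda),\lambda z,\lambda^dt)$ for $\lambda\ne0$. If the inequality failed, we could therefore find points of $H$ with $\max|z_a|=1$ and $t\to0$. A subsequence would converge to a point of $H$ with $t=0$ and $z\ne0$. There every $z_a$ is a root of $f$, and hence so is every critical point. Thus $f$ has only $d-(d-1)=1$ distinct root. As $f$ is centered, $f=\zeta^d$ and $z=0$, a contradiction. #

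**3.3 Lemma.** *For each bounded subset of $H$ there is a constant $C$ with the following property. If $(f,z,t)$ lies in this subset and $a,a'\in A_b$ are distinct, then some $b'\ne b$ satisfies*
$$|t_{b'}-t_b|\le C\,|z_a-z_{a'}|^{1+1/d}.$$

**Proof.** Put $\delta=|z_a-z_{a'}|$. At $\zeta=z_a$, each term on the right of (3) either vanishes or contains the factor $z_a-z_{a'}$. Hence $|Q_b(z_a)|\le C\delta$.

The degree $m=d-1-w_b$ of $Q_b$ is at least $k_b-1\ge1$. Let $z_c$, with $c\notin A_b$, be a root of $Q_b$ nearest to $z_a$, and put $\rho=|z_c-z_a|$. Then $\rho^m\le|Q_b(z_a)|\le C\delta$. Since $\delta$ is bounded and $m\le d$, we get $\rho\le C\delta^{1/d}$.

If $\zeta$ lies on the segment $[z_a,z_c]$, every root of $Q_b$ is at most twice as far from $\zeta$ as from $z_a$. On this segment we therefore have
$$|f'(\zeta)|\le C|Q_b(\zeta)|\le 2^mC\,|Q_b(z_a)|\le C\delta .$$
Integrating gives $|t_{Fc}-t_b|\le C\rho\delta$. Take $b'=Fc$. #

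**3.4 Corollary.** *Let $(f,z,t)\in H$. If $z_a=z_{a'}$ with $a\ne a'$, then $t_{Fa}=t_{b'}$ for some $b'\neq Fa$. In particular, if the $t_b$ are distinct, so are the $z_a$.*

**Proof.** If $Fa'\ne Fa$, take $b'=Fa'$. Otherwise apply Lemma 3.3. #

The next lemma is our only means of solving equations. It will be used twice.

**3.5 Lemma.** *Let $X\subset\mathbf C^m$ be a constructible set of dimension at least $k$, and let $\Phi:X\to\mathbf C^k$ be a regular map under which preimages of bounded sets are bounded. Then for every $y\in\mathbf C^k$ there is a sequence in $X$ which converges in $\mathbf C^m$ and along which $\Phi\to y$.*

**Proof.** We use A.2. The fibres of $\Phi$ are bounded and constructible, hence finite. So $\Phi(X)$ is constructible of dimension $k$, and therefore dense in $\mathbf C^k$. Choose a sequence along which $\Phi\to y$. It is bounded, so it has a convergent subsequence. #

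**3.6 Proposition.** *Every $t\in\mathbf C^B$ occurs in some triple $(f,z,t)\in H$.*

**Proof.** Take as unknowns the free coefficients of $f$, the $z_a$, and the free coefficients of monic polynomials $g_b$ of degree $d-k_b-w_b\geq0$. Since $\#A=\sum_b k_b$, there are
$$(d-1)+\sum_b(d-w_b)$$
unknowns. Impose (1), and (3) for every $b$. The two sides of (3) have degree $d-1-w_b$ and leading coefficient $d$, whatever the values of the unknowns. Likewise the two sides of (1) have degree $d-1$ and leading coefficient $d$. So there are
$$(d-1)+\sum_b(d-1-w_b)$$
equations. They have the solution in which $z=0$ and $f$ and all $g_b$ are monomials. By A.2, the solution set has dimension at least $\#B$.

For any solution, (1) and (3) say that $f-g_b\prod_{a\in A_b}(\zeta-z_a)^{d(a)}$ has zero derivative. Call this constant $t_b$. This defines an injective polynomial map from the solution set to $H$, so $\dim H\ge\#B$. By Lemma 3.2, we may apply Lemma 3.5 to the projection $(f,z,t)\mapsto t$. Since $H$ is closed, this projection is onto. #

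## 4. Approximate Realizations.

*In Sections 4 and 5 the ambient schema is the cycle $u\mapsto u+1$ on $\mathbf Z/r$, of inner degree $n\ge2$, and the projection is admissible. We write $f(z_v)$ for $f_{\phi(v)}(z_v)$.*

**4.1 Notation.** Let $s$ be the number of vertices of $S$. Let $P$ be the set of periodic vertices and $T$ its complement. Put $M=s!$ and $\pi=F^{\circ M}$. Every period in $S$ is a multiple of $r$ and divides $M$. So $\pi v$ is a periodic vertex in the same fibre as $v$, the map $\pi$ commutes with $F$, and $\pi$ is the identity on $P$.

Every fibre is non-empty, so Section 3 applies to each map $F:W(u)\to W(u+1)$. Let $\mathbf H$ be the product of the $r$ resulting sets $H$. Its points are triples $(f,z,t)$ with $f\in\mathcal P^{\mathcal M}$ and $z,t\in\mathbf C^{|S|}$. They satisfy $f(z_v)=t_{Fv}$, and those with $t=z$ satisfy (R).

**4.2 Definition.** Let $X$ be the set of quadruples $(f,z,t,x)$ such that

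- $(f,z,t)\in\mathbf H$, and $z$ is separated;
- $x\in\mathbf C^P$ is separated, and $f(x_p)=x_{Fp}$ for all $p\in P$.

This set is constructible. Define a regular map $\Phi:X\to\mathbf C^{|S|}$ by
$$\Phi_p=z_p-x_p\quad(p\in P),\qquad\qquad \Phi_v=\frac{t_v-t_{\pi v}}{z_v-z_{\pi v}}\quad(v\in T).$$

**4.3 Lemma.** *The dimension of $X$ is at least $s$.*

**Proof.** The map $f^0=(\zeta^{d_u})$ has return polynomial $\zeta^n$, so it has $N(n,k)$ cycles of length $kr$. By condition b), we can match the cycles of $S$ with distinct cycles of $f^0$ of the same lengths. This gives a separated $x$ with $f^0(x_p)=x_{Fp}$. No cycle of $\zeta^n$ has multiplier $1$. By the implicit function theorem, every $f$ near $f^0$ also admits such an $x$.

Now let $t$ be separated and small. Proposition 3.6 extends it to a triple $(f,z,t)\in\mathbf H$. Here $z$ is separated by Corollary 3.4, and $f$ is near $f^0$ by Lemma 3.2. So the image of $X$ under the projection to $t$ contains a non-empty open subset of $\mathbf C^{|S|}$. #

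**4.4 Lemma.** *Preimages of bounded sets under $\Phi$ are bounded.*

**Proof.** Suppose all coordinates of $\Phi$ have modulus at most $K$. The constants below depend only on $K$ and the schemata. Put $R_u=1+\max_{v\in W(u)}|z_v|$.

Let $p\in W(u)$ be periodic. The segment $[z_p,x_p]$ has length at most $K$, and on it $|f_u'|\le CR_u^{d_u-1}$ by (1). Hence
$$|t_{Fp}-x_{Fp}|=|f(z_p)-f(x_p)|\le CR_u^{d_u-1},\qquad\text{while}\qquad |x_{Fp}|\le K+R_{u+1}.$$
Every periodic vertex of $W(u+1)$ is of the form $Fp$. Every other vertex $v$ of $W(u+1)$ satisfies $|t_v-t_{\pi v}|\le2KR_{u+1}$. Therefore
$$\max_{v\in W(u+1)}|t_v|\le C\,(R_{u+1}+R_u^{d_u-1}).\tag{4}$$

Lemma 3.2 now gives $R_u^{d_u}\le C(R_{u+1}+R_u^{d_u-1})$. Either $R_u\le2C$, or the last term can be absorbed on the left. In both cases $R_u^{d_u}\le C'R_{u+1}$. Going once around the cycle, we obtain $R_u^{\,n}\le C''R_u$. As $n\ge2$, this bounds $z$, and hence $x$. Then (4) bounds $t$, and Lemma 3.2 bounds $f$. #

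**4.5 Proposition.** *There is a convergent sequence in $X$ along which $\Phi_p\to0$ for $p\in P$ and $\Phi_v\to1$ for $v\in T$. Its limit $(f^*,z^*,t^*,x^*)$ satisfies*
$$(f^*,z^*,t^*)\in\mathbf H,\qquad x^*=z^*|_P,\qquad t^*=z^*.$$

**Proof.** Lemmas 3.5, 4.3 and 4.4 provide the sequence. The first property of the limit holds because $\mathbf H$ is closed, and the second because $\Phi_p\to0$. For $p\in P$ we get
$$t^*_{Fp}=f^*(z^*_p)=f^*(x^*_p)=x^*_{Fp}=z^*_{Fp},$$
so $t^*=z^*$ on $P$. For $v\in T$, pass to the limit in $t_v-t_{\pi v}=\Phi_v\cdot(z_v-z_{\pi v})$ to get $t^*_v=z^*_v$. #

## 5. Collisions.

*The pair $(f^*,z^*)$ satisfies (R), and it remains to show that $z^*$ is separated. Letters without a star refer to the terms of the sequence in Proposition 4.5. Constants are uniform along this sequence.*

Say that two distinct vertices $v,v'$ *collide* if they lie in the same fibre and $z^*_v=z^*_{v'}$.

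**5.1 Lemma.** *If $v$ collides with a periodic vertex $p$, then $\pi v=p$. In particular $v\in T$.*

**Proof.** Put $q=\pi v$. Applying the $M$-th iterate of $f^*$ to $z^*_v=z^*_p$ gives $z^*_q=z^*_p$. Suppose $q\ne p$, and let $G$ be the polynomial by which $f^{\circ M}$ acts on $\{\phi(p)\}\times\mathbf C$. Then $x_p$ and $x_q$ are distinct roots of $G(\zeta)-\zeta$, and they have the same limit. Hence $G^*(\zeta)-\zeta$ has a multiple root. But $G^*$ is an iterate of a return polynomial of $f^*$, which is post-critically finite by (R). This contradicts A.1. #

**5.2 Lemma.** *No vertex $v\in T$ collides with $\pi v$.*

**Proof.** For $v\in T$ write $\xi_v=z_v-z_{\pi v}$ and $\eta_v=t_v-t_{\pi v}$, and put $\delta=\min_{v\in T}|\xi_v|$. This number is positive at each term of the sequence, because $z$ is separated. If the lemma fails, then $\delta\to0$. Since $\eta_v/\xi_v\to1$, we may assume that $|\xi_v|\le2|\eta_v|$ for all $v\in T$, and that $\delta\le1$.

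Whenever $v$ and $Fv$ both lie in $T$,
$$|\xi_{Fv}|\le2|\eta_{Fv}|=2\,|f(z_v)-f(z_{\pi v})|\le C|\xi_v|.$$
Start at a vertex where the minimum $\delta$ is attained, and follow its orbit to the last vertex $v$ lying in $T$. This takes fewer than $s$ steps, so $|\xi_v|\le C\delta$.

The vertex $p=Fv$ is periodic, so $F(\pi v)=\pi p=p$. Thus $v$ and $\pi v$ are distinct vertices of one fibre with the same image. Since every $d_u\le n$, Lemma 3.3 gives a vertex $b\ne p$ in the fibre of $p$ with
$$|t_b-t_p|\le C\delta^{1+1/n}.$$

Pass to a subsequence on which $p$ and $b$ are constant. Since $t^*=z^*$, the vertices $b$ and $p$ collide. By Lemma 5.1, $b\in T$ and $\pi b=p$. Therefore
$$\delta\le|\xi_b|\le2|\eta_b|=2\,|t_b-t_p|\le C\delta^{1+1/n}.$$
This is impossible for small positive $\delta$. #

**5.3 Theorem.** *Every admissible projection to a cyclic ambient schema has a realization.*

**Proof.** Apply Corollary 3.4 to $(f^*,z^*,z^*)\in\mathbf H$. It shows that if a vertex takes part in a collision, then so does its image under $F$. So if there is any collision, some periodic vertex takes part in one. Lemmas 5.1 and 5.2 together exclude this. Hence $z^*$ is separated, and $(f^*,z^*)$ is a realization. #

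## 6. Coda.

We now prove Theorem B for an arbitrary ambient schema. The vertices of $S$ lying over a cycle of $\mathcal M$ form a schema whose projection to that cycle is admissible. So Theorem 5.3 provides $f_u$ and $(z_v)_{v\in W(u)}$ for every periodic vertex $u$ of $\mathcal M$.

Take the remaining vertices $u$ in order of increasing distance from the cycles. When we reach $u$, distinct points $z_b$ have already been chosen for $b\in W(u^+)$. If $W(u)$ is empty, then $d_u=1$ and we put $f_u(\zeta)=\zeta$. Otherwise apply Proposition 3.6 with $A=W(u)$, $B=W(u^+)$ and $t_b=z_b$. This yields $f_u$ and points $(z_v)_{v\in W(u)}$ satisfying (R), and these points are distinct by Corollary 3.4. Once every $u$ has been treated, $(f,z)$ is a realization. #

## Appendix A: Quoted Results.

**A.1 Cycles** [M2, Corollary 14.5]. *Every cycle of a post-critically finite polynomial $G$ of degree at least two is repelling or superattracting. In particular, $G^{\circ k}(\zeta)-\zeta$ has only simple roots for every $k\ge1$.*

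**A.2 Dimension** (see [Mu, Chapters 1–3]). A subset of $\mathbf C^m$ is *constructible* if it is a finite Boolean combination of algebraic sets. Its dimension is that of its Zariski closure. By a *regular map* on such a set we mean one given by rational functions whose denominators do not vanish on it.

i) *A non-empty subset of $\mathbf C^m$ defined by $e$ polynomial equations has dimension at least $m-e$.*

ii) *The image of a constructible set $X$ under a regular map is constructible. Its dimension is at most $\dim X$, with equality when all fibres are finite.*

iii) *The Euclidean and Zariski closures of a constructible set coincide. A bounded constructible set is finite.*
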